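\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\low}{\mathrm{low}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{The Threshold in Weaver's Conjecture Exceeds Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weaver's form $KS_2$ of the Kadison--Singer problem is known to hold for every constant $\eta>4$ and to fail for $\eta=2$. Matroid theory and free probability both suggest that it holds for all $\eta>2$. We show that it fails for every $\eta<9/4$, and that for any number of parts the true threshold differs from the matroid threshold. We also disprove, for all values of the parameters, the conjecture of Leake and Ravichandran that the largest root of the paving polynomial obeys the free probability bound. Our proofs transport test vectors and scores through a layered frame, using a second moment estimate for the Jacobians of the transfer maps and a positivity property of hyperbolic polynomials.
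\end{abstract}

\tableofcontents

\section{Introduction}

Vectors $u_1,\dots,u_n\in\bC^d$ form a \emph{Parseval frame} if $\sum_i u_iu_i^*=I$. Fix an integer $r\ge2$. We study the following question.

\begin{quote}
{\bf Question 1.} For which $\alpha$ is there a $\theta>0$ such that every Parseval frame with $\|u_i\|^2\le\alpha$, in every dimension, has a partition $S_1,\dots,S_r$ with $\|\sum_{i\in S_c}u_iu_i^*\|\le1-\theta$ for all $c$?
\end{quote}

A positive answer for $\alpha=1/\eta$ is Weaver's statement $KS_r$ with constant $\eta$ \cite{Wea04}. Marcus, Spielman and Srivastava \cite{MSS15} solved the Kadison--Singer problem by giving a positive answer for small $\alpha$. Two separate considerations suggest that the full range is $\alpha<\frac{r-1}{r}$.

The first comes from matroids. If one only asks that each norm be strictly less than $1$, then Edmonds' partition theorem \cite{Edm65} provides a partition whenever $\alpha\le\frac{r-1}r$, and counting dimensions shows that this is optimal.

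The second comes from finite free probability. Let $A$ be the Gram matrix of the frame, which is a projection, and write $A_S$ for its principal submatrices.

\begin{definition}[Paving polynomial and free edge]
For a uniformly random ordered partition $S_1,\dots,S_r$ of $[n]$ into possibly empty parts, and for $0<\alpha<\frac{r-1}r$, define
\[
\chi_r[A](t):=\E\prod_{c=1}^r\det(t-A_{S_c})
\qquad\text{and}\qquad
\lambda_r(\alpha):=\frac1r\Big(\sqrt{1-\alpha}+\sqrt{(r-1)\alpha}\Big)^2 .
\]
\end{definition}

The polynomial $\chi_r[A]$ is real-rooted, and some partition has $\max_c\|A_{S_c}\|$ at most its largest root \cite{MSS15,LR20}. Leake and Ravichandran \cite{LR20} conjectured that this root is at most $\lambda_r(\alpha)$ whenever $0\preceq A\preceq I$ and $A_{ii}\le\alpha$. Since $\lambda_r(\alpha)<1$, their conjecture would answer Question 1 on the whole range $\alpha<\frac{r-1}r$.

We show that both predictions are wrong.

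\subsection{Statement of results}

\begin{theorem}[Failure of $KS_r$ inside the matroid range]\label{thm:weaver}
Let $r\ge2$, $\theta>0$ and
\[
\alpha>\frac{r-1}{r}-\frac{1}{r(r+1)(2r-1)} .
\]
There is a finite complex Parseval frame with $\|u_i\|^2\le\alpha$ such that every partition into $r$ parts has a part $S$ with $\|\sum_{i\in S}u_iu_i^*\|>1-\theta$. In particular, $KS_2$ is false for every $\eta<9/4$.
\end{theorem}

\begin{remark}[Riesz sequences]
Replacing $A$ by $I-A$ gives the corresponding statement for the Feichtinger problem. For example, for every $\delta<5/9$ there are Parseval frames with $\|u_i\|^2\ge\delta$ that cannot be split into two Riesz sequences with a lower bound depending only on $\delta$.
\end{remark}

One may instead ask that each part be a frame. Here Edmonds' base packing theorem gives $r$ disjoint spanning sets as soon as $\alpha\le1/r$, and this also has no dimension-free version.

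\begin{theorem}[Splitting into $r$ frames]\label{thm:frames}
Let $r\ge2$, $\theta>0$ and
\[
\alpha>\frac1r-\frac1{r(r+1)^2}.
\]
There is a finite complex Parseval frame with $\|u_i\|^2\le\alpha$ such that every partition into $r$ parts has a part $S$ with $\lambda_{\min}(\sum_{i\in S}u_iu_i^*)<\theta$.
\end{theorem}

Theorems \ref{thm:weaver} and \ref{thm:frames} are proved in \S\ref{sec:contraction}. The first already refutes the Leake--Ravichandran conjecture for $\alpha$ near $\frac{r-1}r$. In \S\ref{sec:polynomial} we show that the conjecture fails everywhere, including for small $\alpha$.

\begin{theorem}[Failure of the free root bound]\label{thm:root}
For every $r\ge2$ and every $0<\alpha<\frac{r-1}{r}$, there is a projection $A$ with $A_{ii}\le\alpha$ such that $\chi_r[A]$ has a root larger than $\lambda_r(\alpha)$.
\end{theorem}

\begin{remark}[Scope]
We do not determine the exact threshold for $KS_2$. The frames in Theorems \ref{thm:weaver} and \ref{thm:frames} use complex scalars, and we make no claim about real frames. Theorem \ref{thm:root} concerns the polynomial and does not assert that good partitions are absent for small $\alpha$.
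\end{remark}

\subsection{Related work}

The constant obtained for $KS_2$ in \cite{MSS15} was improved by Bownik, Casazza, Marcus and Speegle \cite{BCMS19}, who proved $KS_2$ for all $\eta>4$. Br\"and\'en \cite{Bra18} extended this to hyperbolic polynomials and improved the bounds for $r>2$. Recent work has produced polynomial time algorithms for small $\alpha$ \cite{EJ26,JSS26,Kat26}.

In the other direction, Casazza, Edidin, Kalra and Paulsen \cite{CEKP07} showed that projections with diagonal $1/2$ are not uniformly $2$-pavable, so $KS_2$ fails at $\eta=2$. Explicit examples were given by Casazza, Fickus, Mixon and Tremain \cite{CFMT11}. These examples lie exactly on the matroid threshold, and we know of no earlier counterexample with $\eta>2$.

\subsection{Relation to finite free probability}\label{sec:relation}

The number $\lambda_r(\alpha)$ is the upper edge of the $r$-fold free convolution of a Bernoulli$(\alpha)$ law, divided by $r$. Likewise, $\chi_r[A]$ is a rescaled diagonal restriction of the $r$-fold multivariate finite free convolution of $\det(\diag(z)-A)$. Leake and Ryder \cite{LRy18} disproved a stronger multivariate conjecture, which also controls logarithmic derivatives. Their example left the root bound itself open.

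Our proofs loosely resemble an argument of Garza-Vargas, Srivastava and Stier \cite{GSS26}. They move a score vector across a convolution using the Jacobian of the root map, and they show that this Jacobian contracts by combining a second moment identity with hyperbolicity. We apply transfer maps repeatedly, along the layers of a frame.

In \S\ref{sec:transfer} and \S\ref{sec:contraction} we transport a test vector by the Jacobian of the map that solves the equations imposed by one part of the partition. That map is linear, so second moments suffice. In \S\ref{sec:polynomial} we transport a score through a multivariate convolution, and hyperbolicity supplies its sign. We use none of the theorems of \cite{GSS26}. Recursions on tree-like structures, as in \S\ref{sec:polynomial}, are classical for matching polynomials \cite{God81}.

\section{Preliminaries}

\subsection{Frames as linear forms}

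Let $(f_i)_{i\in I}$ be linear forms on a finite-dimensional complex space, with $\sum_i|f_i|^2$ positive definite. With this quadratic form as the squared norm, the $f_i$ are a Parseval frame. Its Gram matrix is the orthogonal projection $A$ of $\bC^I$ onto $\{(f_i(\psi))_{i\in I}\}$. For $T\subset I$ set
\begin{equation}\label{eq:low}
\low(T):=\min_{\psi\ne0}\frac{\sum_{i\in T}|f_i(\psi)|^2}{\sum_{i\in I}|f_i(\psi)|^2}=1-\|A_{I\setminus T}\|.
\end{equation}
The \emph{leverage} of $f_i$ is $A_{ii}=\max_\psi|f_i(\psi)|^2/\sum_j|f_j(\psi)|^2$. Adding forms, possibly in new variables, cannot increase it.

\subsection{Hyperbolic polynomials}

A real polynomial is \emph{real stable} if it does not vanish when all its variables lie in the open upper half plane. We need two known facts.

\begin{theorem}[{\cite[\S4]{MSS15}; see also \cite[\S3]{Bra18}}]\label{thm:stable}
Let $Y_1,\dots,Y_n$ be independent, finitely supported, positive semidefinite random matrices of rank at most one. If $B\succ0$ and $C\succeq0$, then $G(t,z):=\E\det(tB+zC-\sum_iY_i)$ is real stable.
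\end{theorem}

\begin{theorem}[Helton--Vinnikov \cite{HV07}, in the form of {\cite[Corollary 6.7]{BB10}}]\label{thm:HV}
A real stable polynomial in $(t,z)$ of degree $D$ equals $\pm\det(tA_1+zA_2+A_0)$ for some real symmetric $D\times D$ matrices with $A_1,A_2\succeq0$.
\end{theorem}

\begin{observation}[Positivity]\label{obs:positivity}
Let $G$ be as in Theorem \ref{thm:stable}. If $G(\cdot,0)$ has no root larger than $x$, and $G(x,\cdot)\not\equiv0$, then all roots of $G(x,\cdot)$ are real and nonpositive.
\end{observation}

\begin{proof}
The degree of $G$ in $t$ equals its total degree, so $A_1\succ0$ in Theorem \ref{thm:HV}. The hypothesis then gives $xA_1+A_0\succeq0$. A pencil $M+zA_2$ with $M,A_2\succeq0$ and nonzero determinant polynomial is invertible for all $z\notin(-\infty,0]$.
\end{proof}

\section{Relating test vectors}\label{sec:transfer}

We build our frames from blocks of $m$ forms. Each block receives one number from the layer above and passes one number to the layer below.

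\subsection{Blocks}

For $m\ge3$ let $\zeta=e^{2\pi i/m}$, and consider the orthonormal vectors
\[
v:=m^{-1/2}(\zeta^j)_{j=1}^m\qquad\text{and}\qquad\omega:=m^{-1/2}(\zeta^{-j})_{j=1}^m .
\]

\begin{definition}[Rigidity and cost]
A \emph{block space} is a subspace $W\subset\{v,\omega\}^\perp$ whose orthogonal projection has constant diagonal. A set $T\subset[m]$ is \emph{rigid} if no nonzero vector of $W$ vanishes on $T$. Its \emph{cost} is
\[
\cost(T):=\min\{|z|^2:\ \omega+zv+w\text{ vanishes on $T$ for some }w\in W\},
\]
with $\min\emptyset=\infty$. A tuple $(T_1,\dots,T_r)$ is \emph{cheap} if some $T_c$ is not rigid, or if $\sum_c\cost(T_c)\le1$.
\end{definition}

\begin{lemma}[Two block spaces]\label{lem:blocks}
Let $S_1,\dots,S_r$ be a partition of $[m]$.
\begin{enumerate}[(i)]
\item If $m=2r-1$ and $W=\{v,\omega\}^\perp$, then $([m]\setminus S_1,\dots,[m]\setminus S_r)$ is cheap.
\item If $m=r+1$ and $W$ is spanned by the all-ones vector, then $(S_1,\dots,S_r)$ is cheap.
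\end{enumerate}
\end{lemma}

\begin{proof}
Both spaces are block spaces, and in each case we may assume that all $r$ sets are rigid. A rigid set $T$ has $|T|\ge\dim W$. If equality holds, then restriction $W\to\bC^T$ is bijective and $\cost(T)=0$.

In (i) we have $\dim W=m-2$, so $|S_c|\le2$ for all $c$. Hence one part is a singleton $\{j\}$, and the others have size two and complements of cost $0$. Decompose the vector $e_j/\overline{\omega_j}$ along $\omega$, $v$ and $W$. This gives $e_j/\overline{\omega_j}=\omega+zv+w$ with $z=\overline{v_j}/\overline{\omega_j}$ and $w\in W$. So $\cost([m]\setminus\{j\})\le1$.

In (ii) every part is nonempty. Hence one part is a pair $\{i,j\}$, and the others are singletons of cost $0$. For $z=-(\omega_i-\omega_j)/(v_i-v_j)$, the $i$-th and $j$-th entries of $\omega+zv$ agree, so a vector of $W$ cancels both. Finally $|z|=1$, because $\omega=\overline v$.
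\end{proof}

\subsection{The layered frame}

Fix a block space $W$ of dimension $k$, numbers $\alpha>0$ and $\beta\in(0,1)$, and positive integers $L$ and $n_0$. Define index sets by
\[
X_0:=[n_0],\qquad X_l:=\{\pm1\}^{X_{l-1}},\qquad n_l:=|X_l|=2^{n_{l-1}} .
\]
Let $O_l:\bC^{X_{l-1}}\to\bC^{X_l}$ be given by $(O_lx)(\sigma):=n_l^{-1/2}\sum_a\sigma_ax_a$. This is an isometry, and each of its rows has squared norm $n_{l-1}/n_l$. Put $b_1:=1$ and $b_l:=\sqrt{1-\beta}$ for $l\ge2$.

The ambient Hilbert space consists of the tuples $\psi$ with components
\[
x_l\in\bC^{X_l}\quad(0\le l\le L)\qquad\text{and}\qquad w_{l,\sigma}\in W\quad(1\le l\le L,\ \sigma\in X_l),
\]
with the direct sum norm. For $1\le l\le L$ and $\sigma\in X_l$, the \emph{block} $(l,\sigma)$ consists of the $m$ coordinates of
\begin{equation}\label{eq:block}
F_{l,\sigma}(\psi):=w_{l,\sigma}+\sqrt\beta\,x_l(\sigma)\,v+b_l\,(O_lx_{l-1})(\sigma)\,\omega .
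\end{equation}
To these we add the \emph{terminal forms}: for each $\sigma\in X_L$, we take $N:=\lceil1/\alpha\rceil$ copies of $\sqrt{(1-\beta)/N}\,x_L(\sigma)$.

\begin{observation}[Norms]\label{obs:norms}
These forms are a Parseval frame. Terminal forms have squared norm at most $\alpha$, and block forms have squared norm at most $(k+\beta+n_02^{-n_0})/m$.
\end{observation}

\begin{proof}
The three terms in \eqref{eq:block} are orthogonal and $O_l$ is an isometry. Therefore
\[
\sum_{\sigma\in X_l}\|F_{l,\sigma}(\psi)\|^2=\sum_{\sigma\in X_l}\|w_{l,\sigma}\|^2+\beta\|x_l\|^2+b_l^2\|x_{l-1}\|^2 .
\]
Summing over $l$ and adding the terminal contribution $(1-\beta)\|x_L\|^2$ gives $\|\psi\|^2$. A form in layer $l$ has squared norm $(k+\beta+b_l^2n_{l-1}/n_l)/m$, and $n2^{-n}$ is nonincreasing on the positive integers.
\end{proof}

\subsection{Jacobians of transfer maps}

Let $T$ be a set of forms that meets every block in a set of cost at most $1$. For each block, choose $z_{l,\sigma}\in\bC$ and $\widehat w_{l,\sigma}\in W$ attaining this cost. Define
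\begin{equation}\label{eq:jacobian}
Z_l:=\diag(z_{l,\sigma}:\sigma\in X_l)\qquad\text{and}\qquad J_l:=\frac{b_l}{\sqrt\beta}\,Z_lO_l .
\end{equation}
The next lemma identifies $J_l$ as the Jacobian of a map $x_{l-1}\mapsto x_l$ that solves the equations imposed by $T$ in layer $l$.

\begin{lemma}[Transfer]\label{lem:transfer}
With $\|\cdot\|_F$ denoting the Frobenius norm,
\[
\low(T)\le\frac{1-\beta}{n_0}\,\|J_L\cdots J_1\|_F^2 .
\]
\end{lemma}

\begin{proof}
Given $x_0$, define $\psi$ recursively by
\[
y_{l,\sigma}:=b_l(O_lx_{l-1})(\sigma),\qquad x_l:=J_lx_{l-1},\qquad w_{l,\sigma}:=y_{l,\sigma}\widehat w_{l,\sigma}.
\]
Then $F_{l,\sigma}(\psi)=y_{l,\sigma}(\omega+z_{l,\sigma}v+\widehat w_{l,\sigma})$, so every block form in $T$ vanishes at $\psi$. The terminal forms in $T$ contribute at most $(1-\beta)\|x_L\|^2$ to the numerator of \eqref{eq:low}. The denominator is $\|\psi\|^2\ge\|x_0\|^2$. Now let $x_0$ range over the standard basis and average.
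\end{proof}

\section{Contraction and the failure of $KS_r$}\label{sec:contraction}

The argument has three steps.
\begin{enumerate}[(i)]
\item (Transfer) By Lemma \ref{lem:transfer}, it is enough to show that a product of Jacobians is small.
\item (Second moments) Up to a negligible error, $J_l$ multiplies the squared Frobenius norm by at most $b_l^2/\beta$ times the \emph{average} cost in layer $l$. Thus nothing is gained by placing the costly blocks where the test vectors are large.
\item (Sharing) The $r$ sets have total cost at most $1$ in each block. So for one of them the average costs have geometric mean at most $1/r$.
\end{enumerate}

\subsection{Bounding the Jacobians}

\begin{lemma}[Second moments]\label{lem:second}
Let $M$ be a matrix with rows indexed by $X_{l-1}$ and with $n_0$ columns. Let $Z=\diag(z_\sigma:\sigma\in X_l)$ with $|z_\sigma|\le1$, and let $q$ be the average of $|z_\sigma|^2$. Then
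\[
\|ZO_lM\|_F^2\le q\,\|M\|_F^2+\sqrt{2n_0}\,\|M\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\Psi:=MM^*$, and let $\sigma$ be uniform in $X_l$. Then $\|ZO_lM\|_F^2=\E\big[|z_\sigma|^2\sigma^\top\Psi\sigma\big]$. Moreover,
\[
\sigma^\top\Psi\sigma-\Tr\Psi=2\sum_{a<b}\mathrm{Re}(\Psi_{ab})\,\sigma_a\sigma_b .
\]
The products $\sigma_a\sigma_b$ are orthonormal, so the right-hand side has second moment at most $2\|\Psi\|_F^2$. By Cauchy--Schwarz,
\[
\E\big[|z_\sigma|^2\sigma^\top\Psi\sigma\big]\le q\,\Tr\Psi+\sqrt2\,\|\Psi\|_F .
\]
Since $\Psi$ has rank at most $n_0$, we have $\|\Psi\|_F\le\sqrt{n_0}\,\|M\|^2$.
\end{proof}

\begin{proposition}[Contraction]\label{prop:contraction}
Let $T_1,\dots,T_r$ be sets of forms of the layered frame whose intersections with each block form a cheap tuple. Then
\[
\min_c\low(T_c)\le\Big(\frac{1-\beta}{r\beta}\Big)^L+\frac{L}{\beta^L}\sqrt{\frac2{n_0}} .
\]
\end{proposition}

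\begin{proof}
Suppose first that some $T_c$ meets a block $(l,\sigma)$ in a set that is not rigid. Choose a nonzero $w_{l,\sigma}\in W$ vanishing on that set, and set all other components of $\psi$ to zero. The variable $w_{l,\sigma}$ appears in no other form, so $\low(T_c)=0$.

Otherwise, let $q_{l,c}$ be the average cost of $T_c$ over the blocks of layer $l$. Cheapness gives $\sum_cq_{l,c}\le1$, so $\prod_cq_{l,c}\le r^{-r}$ by the AM--GM inequality. Multiplying over $l$, we find an index $c$ with
\begin{equation}\label{eq:sharing}
\prod_{l=1}^Lq_{l,c}\le r^{-L}.
\end{equation}
Define the $J_l$ from $T_c$ as in \eqref{eq:jacobian}. Put $M_0:=I$, $M_l:=J_lM_{l-1}$ and $s_l:=\|M_l\|_F^2/n_0$. Since $\|J_l\|^2\le1/\beta$, we have $\|M_{l-1}\|^2\le\beta^{-(l-1)}$. Lemma \ref{lem:second} then gives
\[
s_l\le\frac{b_l^2q_{l,c}}{\beta}\,s_{l-1}+\beta^{-l}\sqrt{\frac2{n_0}} .
\]
We have $s_0=1$, and each multiplier is at most $1/\beta$. Iterating yields
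\[
s_L\le\frac{(1-\beta)^{L-1}}{\beta^L}\prod_{l=1}^Lq_{l,c}+\frac L{\beta^L}\sqrt{\frac2{n_0}} .
\]
The claim now follows from \eqref{eq:sharing} and Lemma \ref{lem:transfer}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:weaver} and \ref{thm:frames}}

\begin{proof}
Use the block space of Lemma \ref{lem:blocks}(i) for Theorem \ref{thm:weaver}, and that of Lemma \ref{lem:blocks}(ii) for Theorem \ref{thm:frames}. We have
\[
\frac{2r-3+\frac1{r+1}}{2r-1}=\frac{r-1}r-\frac1{r(r+1)(2r-1)}
\qquad\text{and}\qquad
\frac{1+\frac1{r+1}}{r+1}=\frac1r-\frac1{r(r+1)^2}.
\]
So in both cases the hypothesis reads $\alpha>(k+\frac1{r+1})/m$.

Choose $\beta\in(\frac1{r+1},1)$ with $(k+\beta)/m<\alpha$. Then $\frac{1-\beta}{r\beta}<1$, and we choose $L$ so that the $L$-th power of this number is less than $\theta/2$. Finally, choose $n_0$ so large that
\[
L\beta^{-L}\sqrt{2/n_0}<\theta/2\qquad\text{and}\qquad(k+\beta+n_02^{-n_0})/m\le\alpha .
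\]
By Observation \ref{obs:norms}, the layered frame is a Parseval frame with squared norms at most $\alpha$.

Let $S_1,\dots,S_r$ be any partition of this frame. For Theorem \ref{thm:weaver}, let $T_c$ be the complement of $S_c$. For Theorem \ref{thm:frames}, let $T_c=S_c$. Lemma \ref{lem:blocks} and Proposition \ref{prop:contraction} give $\low(T_c)<\theta$ for some $c$. By \eqref{eq:low}, this is the required conclusion. For $r=2$ the threshold is $4/9$, which corresponds to $\eta=9/4$.
\end{proof}

\begin{remark}[Where the gap comes from]
For both block spaces, $(k+\beta)/m$ equals the matroid threshold at $\beta=1/r$. The Jacobians already contract for $\beta>1/(r+1)$, because a layer has to supply only the fraction $1-\beta$ of the mass of the coordinates above it.
\end{remark}

\section{The paving polynomial via hyperbolicity}\label{sec:polynomial}

We now prove Theorem \ref{thm:root}. Put $\rho:=\frac{r-1}r$, fix $\alpha\in(0,\rho)$, and let $x:=\lambda_r(\alpha)<1$. Throughout this section we assume, for a contradiction, that
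\begin{equation}\label{eq:hyp}
\text{$\chi_r[A]$ has no root larger than $x$, for every projection $A$ with $A_{ii}\le\alpha$.}
\end{equation}
We attach a score to a frame with a distinguished coordinate and show that \eqref{eq:hyp} makes all scores nonnegative. We then add a layer that pushes the score below its infimum.

\subsection{Networks and scores}

A \emph{network} is a finite family of forms $f_i(y,p)$ on $\bC^d\oplus\bC$, with $d\ge0$, such that $\sum_i|f_i|^2$ is positive definite and $\min_y\sum_i|f_i(y,1)|^2=1$. The coordinate $p$ is called the \emph{port}.

Take a uniformly random partition $S_1,\dots,S_r$ of the forms. Let $B_c$ be the matrix of $\sum_i(x-1_{i\in S_c})|f_i|^2$, let $B_c^\circ$ be its restriction to $p=0$, and let $\Pi$ be the matrix of $|p|^2$. The \emph{port polynomial}
\[
P(z_1,\dots,z_r):=\E\prod_{c=1}^r\det(B_c+z_c\Pi)=\E\prod_{c=1}^r\big(\det B_c+z_c\det B_c^\circ\big)
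\]
is symmetric and multi-affine. We write $P_j$ for the coefficient of each of its monomials of degree $j$.

\begin{definition}[Score]
A network $\cN$ is \emph{admissible} if $P_r>0$ and the forms $f_i(\cdot,0)$ have leverages less than $\alpha$. Its \emph{score} is $w(\cN):=P_{r-1}/P_r$. We let $\cW$ be the closure of the set of scores of admissible networks.
\end{definition}

Given networks $\cN_j$ and positive weights $t_j$ with sum $1$, their \emph{parallel composition} is obtained by multiplying the forms of $\cN_j$ by $\sqrt{t_j}$ and identifying the ports. We write $\cN^K$ for the composition of $K$ copies of $\cN$ with equal weights. On port polynomials this operation is a multivariate finite free convolution.

\begin{lemma}[Parallel composition]\label{lem:parallel}
A parallel composition of admissible networks is admissible and has score $\sum_jt_jw(\cN_j)$. If $\cN$ is admissible with score $w$, then as $K\to\infty$:
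\begin{enumerate}[(i)]
\item the normalized port polynomial $P/P_r$ of $\cN^K$ converges to $\prod_c(z_c+w)$;
\item the forms of $\cN^K$, with the port left free, eventually have leverages less than $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Setting $p=0$ decouples the networks, so admissibility is preserved. Schur complements onto the port add. Hence, by independence, the normalized port polynomial of the composition is
\begin{equation}\label{eq:convolution}
\prod_j\Big(\sum_{J\subset[r]}t_j^{|J|}\,\frac{P^{(j)}_{r-|J|}}{P^{(j)}_r}\,\partial^J\Big)\,z_1\cdots z_r,
\qquad\text{where }\partial^J:=\prod_{c\in J}\partial_{z_c}.
\end{equation}
This gives the formula for the score. For $\cN^K$, the operator in \eqref{eq:convolution} converges to $\exp(w\sum_c\partial_{z_c})$ on multi-affine polynomials, which proves (i).

For (ii), let $h$ minimize $\sum_i|f_i|^2$ subject to $p=1$. Then $h$ is a unit vector orthogonal to $\{p=0\}$ for this quadratic form. So freeing the port increases the leverage of $f_i$ by $|f_i(h)|^2$, and in $\cN^K$ this is at most $1/K$.
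\end{proof}

\begin{lemma}[Scores are nonnegative]\label{lem:nonneg}
The set $\cW$ is a closed interval contained in $[0,\infty)$, and it contains $x-1/r$.
\end{lemma}

\begin{proof}
It is an interval by Lemma \ref{lem:parallel}. The network consisting of the single form $p$ is admissible and has score $x-1/r$.

Let $\cN$ be admissible. Replacing it by $\cN^K$, we may assume that its Gram projection $A$ has diagonal less than $\alpha$. Let $B$ and $B_S$ be the matrices of $\sum_i|f_i|^2$ and $\sum_{i\in S}|f_i|^2$, and put
\[
G(t,z):=\E\prod_c\det(tB-B_{S_c}+z\Pi).
\]
This has the form in Theorem \ref{thm:stable}, with $Y_i$ the matrix of $|f_i|^2$ placed in a random one of $r$ diagonal blocks. We have $\det(tB-B_S)=\det(B)\,t^{d+1-|S|}\det(t-A_S)$, so $G(\cdot,0)$ and $\chi_r[A]$ have the same nonzero roots. By \eqref{eq:hyp} and Observation \ref{obs:positivity}, the polynomial
\[
G(x,z)=P_rz^r+rP_{r-1}z^{r-1}+\cdots
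\]
has only nonpositive roots. Thus $w(\cN)\ge0$.
\end{proof}

\subsection{Transporting the score}

Let $H$ be a real symmetric $2\times2$ matrix with $0\prec H\prec I$ and diagonal entries at most $\alpha$. Let $\nu$ be a real unit eigenvector of $H$, with eigenvalue $\mu$. For $w>0$ and a uniformly random partition $S_1,\dots,S_r$ of $\{1,2\}$, put
\[
\xi_{i,c}:=x-w-1_{i\in S_c},\qquad\Xi_c:=\diag(\xi_{1,c},\xi_{2,c}),\qquad D_c:=\det(I+H\Xi_c/w).
\]

\begin{lemma}[One more layer]\label{lem:layer}
Suppose that $w\in\cW$ is positive and that $D_c>0$ for every partition and every $c$. Then $\cW$ contains
\[
\Phi_H(w):=w+(1-\mu)\,\frac{\E\big[\nu^\top\Xi_1(I+H\Xi_1/w)^{-1}\nu\;\prod_cD_c\big]}{\E\prod_cD_c}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that the diagonal entries of $H$ are less than $\alpha$ and that $w=w(\cN)$ for an admissible $\cN$. For $y\in\bC^2$, take as forms the two coordinates of
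\[
g:=H^{1/2}y+(1-\mu)^{-1/2}p\,\nu .
\]
Add two copies of $\cN^K$, whose ports are the two coordinates of $(I-H)^{1/2}y$.

Minimizing over the internal variables of the copies reduces the total quadratic form to
\[
Q:=\|g\|^2+y^*(I-H)y .
\]
Put $y':=y+(1-\mu)^{-1/2}p\,H^{1/2}\nu$. Then
\[
Q=\|y'\|^2+|p|^2\qquad\text{and}\qquad g=H^{1/2}y'+(1-\mu)^{1/2}p\,\nu .
\]
So we have built a network with port $p$. At $p=0$ the two new forms have leverages $H_{11}$ and $H_{22}$. For large $K$, the other forms have leverages less than $\alpha$ by Lemma \ref{lem:parallel}(ii).

Each of the $r$ determinants in the new port polynomial is affine in the Schur complement contributed by either copy. By Lemma \ref{lem:parallel}(i), as $K\to\infty$ we may therefore replace all these Schur complements by $w$, after dividing by the leading coefficients of the copies. The quadratic form for the part $S_c$ becomes $wQ+g^*\Xi_cg$. Its determinant on $p=0$ is $w^2D_c$, and its Schur complement onto the port is
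\[
w+(1-\mu)\,\nu^\top\Xi_c(I+H\Xi_c/w)^{-1}\nu .
\]
Hence the new network is admissible for large $K$, and its score tends to $\Phi_H(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:root}}

We first use $H=\alpha I$ to locate the smallest score. At that point the map $\Phi_{\alpha I}$ has Jacobian exactly $1$, and a small correlation between the two forms will produce a smaller score.

\begin{proof}
Write
\[
\tau=\tau(w):=(1-\alpha)w+\alpha x\qquad\text{and}\qquad\tau_*:=\alpha\rho+\sqrt{\alpha(1-\alpha)\rho/r}.
\]
The definition of $x$ gives $x+\alpha-1/r=2\tau_*$ and $\rho\alpha x=\tau_*^2$. Since $\alpha<\rho$, we also have
\[
\tau(x-1/r)=2\tau_*-\alpha\rho>\tau_*>\alpha .
\]

Suppose that $\tau>\alpha$. Then $w>0$, because $x<1$. The number $1+\alpha\xi_{i,c}/w$ equals $(\tau-\alpha)/w$ if $i\in S_c$ and $\tau/w$ otherwise. So it is positive, and its product over $c$ does not depend on the partition. Put
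\[
a_{i,c}:=\frac{\xi_{i,c}}{1+\alpha\xi_{i,c}/w}.
\]
For $H=\alpha I$ we obtain
\begin{equation}\label{eq:free}
\Phi_{\alpha I}(w)=w+(1-\alpha)\E a_{1,1}
=w\Big(\frac{x-1}{r(\tau-\alpha)}+\frac{\rho x}{\tau}\Big)
=w-\frac{w(\tau-\tau_*)^2}{\tau(\tau-\alpha)} .
\end{equation}
This tends to $-\infty$ as $\tau\downarrow\alpha$. By Lemmas \ref{lem:nonneg} and \ref{lem:layer}, the interval $\cW$ therefore lies in the region $\tau>\alpha$.

From now on let $w:=\min\cW$. Lemma \ref{lem:layer} gives $\Phi_{\alpha I}(w)\ge w$, so \eqref{eq:free} forces $\E a_{i,c}=0$. Each $i$ lies in exactly one part, so $\sum_ca_{i,c}=0$ for every partition. Since $a_{1,1}$ is not identically zero, symmetry gives
\[
\gamma:=\E[a_{1,1}a_{1,c}]=-\frac{\E a_{1,1}^2}{r-1}\ne0\qquad\text{for all }c\ge2 .
\]

Now take $\kappa>0$ small, and let
\[
H=\begin{pmatrix}\alpha&\kappa w\\ \kappa w&\alpha\end{pmatrix}\qquad\text{and}\qquad\nu=\frac1{\sqrt2}\begin{pmatrix}1\\-1\end{pmatrix}.
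\]
A direct $2\times2$ computation gives
\[
D_c=(1-\kappa^2a_{1,c}a_{2,c})\prod_{i=1}^2\Big(1+\frac{\alpha\xi_{i,c}}w\Big),
\qquad
\nu^\top\Xi_1\Big(I+\frac{H\Xi_1}w\Big)^{-1}\nu=\frac{\frac12(a_{1,1}+a_{2,1})+\kappa a_{1,1}a_{2,1}}{1-\kappa^2a_{1,1}a_{2,1}} .
\]
In particular, every $D_c$ is positive. Hence $\Phi_H(w)-w$ has the same sign as
\[
\E\Big[\Big(\tfrac12(a_{1,1}+a_{2,1})+\kappa a_{1,1}a_{2,1}\Big)\prod_{c=2}^r(1-\kappa^2a_{1,c}a_{2,c})\Big].
\]
The vectors $(a_{1,c})_c$ and $(a_{2,c})_c$ are independent, identically distributed and centered. So the terms of order $1$, $\kappa$ and $\kappa^2$ vanish, and the expression equals
\[
-(r-1)\gamma^2\kappa^3+O(\kappa^4).
\]
Thus $\Phi_H(w)<w$ for small $\kappa$. By Lemma \ref{lem:layer}, this contradicts $w=\min\cW$. Therefore \eqref{eq:hyp} is false.
\end{proof}

\end{document}
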